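\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\nc}{\mathbb{C}}
\newcommand{\nq}{\mathbb{Q}}
\newcommand{\nz}{\mathbb{Z}}
\newcommand{\cM}{\mathscr{M}}
\newcommand{\cc}{\mathscr{C}}
\newcommand{\ce}{\mathscr{E}}
\newcommand{\cf}{\mathscr{F}}
\newcommand{\co}{\mathscr{O}}
\newcommand{\crr}{\mathscr{R}}
\newcommand{\cs}{\mathscr{S}}
\newcommand{\cst}{\mathfrak{S}}
\newcommand{\clt}{\widetilde{\mathscr{L}}}
\newcommand{\conor}{\mathfrak{C}}
\newcommand{\loc}{\mathfrak{H}}
\newcommand{\Dt}{\widetilde{D}}
\newcommand{\Nt}{\widetilde{N}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\ee}{\varepsilon}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\pih}{\widehat{\pi}}
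\newcommand{\pibar}{\overline{\pi}}

\newtheorem*{result}{Main Result}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{crl}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[The relative Riemann-Hurwitz theorem]{An elementary proof of the representation-valued relative Riemann-Hurwitz theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formula of Jarvis and Kimura for the push-forward of an arbitrary equivariant K-theory class from the universal admissible $G$-cover. The proof rests on one induction on supports and one polynomial identity. It uses no Riemann-Roch or Lefschetz theorem and no Chow groups.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

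Let a finite group $G$ act on a smooth complex projective curve $E$, freely outside a finite set, with connected quotient of genus $g$. Write $m_1,\dots,m_n$ for the monodromies at chosen points over the branch points, $r_i$ for their orders, and $G_0$ for the stabilizer of a component of $E$. The Riemann-Hurwitz formula computes the dimension of $H^1(E,\co_E)$. Its refinement by Chevalley and Weil computes the representation:
\begin{equation}\label{eq:CW}
H^1(E,\co_E)=\nc[G/G_0]+(g-1)\nc[G]+\sum_{i=1}^n\sum_{k=0}^{r_i-1}\frac{k}{r_i}\Ind_{\gen{m_i}}^G\V_{m_i}^k ,
\end{equation}
where $\V_{m_i}$ is the cotangent character at the $i$th point.

Jarvis and Kimura \cite{JK} extended Equation~\eqref{eq:CW} to the universal family $\pi:\ce\to\cM$ of pointed admissible $G$-covers, and from the structure sheaf to every class in $K_G(\ce)$. In their formula the fractions $k/r_i$ become rational functions of the cotangent line bundles, and the nodes contribute further terms. The purpose of this paper is to prove that formula by elementary means.

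\subsection*{Relation to the proof in \cite{JK} and to other work}

The original proof first establishes a Lefschetz-Riemann-Roch theorem for families over quotient stacks. This combines the Baum-Fulton-Quart theorem \cite{BFQ}, the finite flat covers of Kresch and Vistoli \cite{KV}, and the Edidin-Graham comparison of K-theory with the Chow ring \cite{EG}. Then, for each $\ga\neq1$ in $G$, it enumerates the components of the fixed locus of $\ga$ and matches their contributions with values of induced characters. We need neither stage. We do retain from \cite{JK} the definitions and the device of finding the coefficient of $\nc[G]$ by taking invariants.

Our ingredients have clear antecedents. Concentrating a class on a closed subset and then applying the self-intersection formula is the method of the localization theorems of Segal \cite{Se}, Nielsen \cite{Ni} and Thomason \cite{Th}. The nilpotence in Corollary~\ref{cor:three}(1) is due to Vistoli (see the introduction of \cite{VV}), and Corollary~\ref{cor:three}(3) is a relative of the theorem of Ellingsrud and L{\o}nsted on free actions \cite[Thm 2.4]{EL}. The use of a polynomial in a faithful character, in Lemma~\ref{lm:support}, goes back to Blichfeldt (see \cite{Br}). We prove what we use of all of these.

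For a single curve, Borne \cite{Bo} computes the equivariant Euler characteristic from the structure of the equivariant Grothendieck group, K\"ock \cite{Ko} uses the Lefschetz formula and the case $t=1$ of our Equation~\eqref{eq:poly}, and Liu and Liu \cite{LL} allow singularities. For a compact complex manifold, Liu and Lyu \cite{LLy} start from the Atiyah-Singer theorem and invert the conormal Euler class after multiplying by an idempotent of a representation ring, as we do below. Related formulas for families, in the Chow ring, are derived from Grothendieck-Riemann-Roch theorems in \cite{Ch,Ts,LMN}.

\subsection*{Overview of the argument}

Instead of treating the elements of $G$ one at a time, we work with the single idempotent
\[
\ee:=1-\nc[G]/|G|
\]
of the rational representation ring. A virtual representation is determined by its invariants and its product with $\ee$, and the invariants of a push-forward are computed on the quotient curve. So only the product with $\ee$ is at issue.

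An induction on supports shows that $\ee$, regarded as a class on $\ce$, is pushed forward from the punctures and nodes. Restricting back to that locus identifies the class it comes from.

\begin{result}
In localized equivariant K-theory, the class $\ee$ on $\ce$ is an explicit sum of contributions from the punctures and the nodes (Equation~\eqref{eq:upstairs}). Multiplying this identity by any $\cf\in K_G(\ce)$ and pushing forward gives the Main Theorem of \cite{JK} (Theorem~\ref{thm:main}), for every finite group $G$ and all $g,n$ with $2g-2+n>0$.
\end{result}

\subsection*{Structure of the paper}

Section~\ref{sec:K} fixes notation and proves the lemma on supports. Section~\ref{sec:moduli} describes the punctures and nodes of the universal cover. Section~\ref{sec:main} defines their contributions, states the theorem and its consequence for the Hurwitz-Hodge bundle, and ends with the proof.

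\section{Representations, equivariant K-theory, and supports}\label{sec:K}

\subsection{Representations}

We work over $\nc$. All representation rings and Grothendieck groups have coefficients in $\nq$. For an element $m$ of order $|m|$ in a finite group $G$, let $\V_m$ be the character of $\gen m$ sending $m$ to $\exp(-2\pi i/|m|)$. Define a linear operator on $\Rep(G)$ by
\[
\I^G(W):=W-W^G\otimes\nc[G].
\]
We have $W\cdot\nc[G]=(\dim W)\nc[G]$ and $\I^G(\nc[G])=0$, and therefore
\begin{equation}\label{eq:eps}
\ee^2=\ee,\qquad \I^G(\ee W)=\I^G(W).
\end{equation}
We also write $\ee$ for its restriction to a subgroup. Since $\dim\ee=0$, we have $\ee\cdot\nc[\gen m]=0$ in $\Rep(\gen m)$.

\subsection{Equivariant K-theory}\label{sec:Kfacts}

Throughout this section $G$ is any finite group, and $\cM=[Y/P]$ is a smooth separated Deligne-Mumford stack of finite type, with $Y$ an algebraic space and $P$ a linear algebraic group.

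\begin{df}
A \emph{$G$-space over $\cM$} is a representable separated morphism $X\to\cM$ of finite type, with an action of $G$ on $X$ over $\cM$. A \emph{point} of $X$ is a closed point $x$ of a fiber $X_b$, where $b\in\cM(\nc)$. Its stabilizer for the action of $G$ on $X_b$ is denoted by $G_x$.

Let $K_G(X)$ be the Grothendieck group of equivariant coherent sheaves on $X$, that is, of coherent sheaves on $[X/G]$. It is a module over $\Rep(G)$ and over $\Rep(P)$. As in \cite{JK}, $K_G(X)_\loc$ denotes its localization at the augmentation ideal $\loc\subset\Rep(P)$. Thus the virtual representations of $P$ of nonzero dimension are inverted.
\end{df}

For smooth $G$-spaces we have the usual products and pullbacks (alternating sums of Tor sheaves), proper push-forwards, and projection formula. These are linear over $\Rep(G)$ and $\Rep(P)$, so they pass to the localization. If $\iota:Z\to X$ is a closed embedding of smooth $G$-spaces with conormal bundle $\conor$, the Koszul complex gives canonical isomorphisms $\operatorname{Tor}_k^{\co_X}(\co_Z,\iota_*\cf)\cong\bigwedge^k\conor\otimes\cf$. Hence
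\begin{equation}\label{eq:self}
\iota^*\iota_*a=\lambda_{-1}(\conor)\,a,\qquad\text{where }\lambda_{-1}(\conor):=\sum_k(-1)^k{\textstyle\bigwedge^k}\conor .
\end{equation}

When $G$ acts trivially on $X$, the isotypic decomposition is an isomorphism $\Phi:K_G(X)\to K(X)\otimes\Rep(G)$. Restricting to the identity coset and decomposing similarly gives
\begin{equation}\label{eq:induced}
K_G(G/\gen m\times X)\cong K(X)\otimes\Rep(\gen m).
\end{equation}
If $\rho:X\to\cM$ is finite, then under these identifications push-forward from $G/\gen m\times X$ to $\cM$ is $\Ind_{\gen m}^G\rho_*$. Here and below, $\Ind$ and $\I^G$ act on the second tensor factor.

\subsection{A lemma on supports}

\begin{lm}\label{lm:support}
Let $X$ be a smooth $G$-space over $\cM$, and let $\iota:Z\to X$ be an invariant closed substack, possibly empty. Let $\xi$ be a difference of equivariant vector bundles on $X$ whose fiber $\xi_x$ is zero in $\Rep(G_x)$ at every point $x\notin Z$. Then some power of $\xi$ lies in $\iota_*K_G(Z)_\loc$.
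\end{lm}

\begin{proof}
We first dispose of the automorphisms in the base. Let $W$ be a faithful representation of $P$. The groups $\Aut(b)$, for $b\in\cM(\nc)$, are subgroups of $P$ of bounded order. So the traces on $W$ of their nonidentity elements form a finite set of algebraic integers, and this set does not contain $\dim W$. Let $f\in\nz[t]$ be the product of their minimal polynomials, and put $s:=f(W)$. Then $s\notin\loc$, and every nonidentity element of every $\Aut(b)$ has trace zero on $s$.

Write $s\xi=A-B$, where $A$ and $B$ are vector bundles on $[X/G]$. The automorphism group $\Aut(x)$ in $[X/G]$ of a point $x\in X_b$ is its stabilizer in $\Aut(b)\times G$. If $x\notin Z$, each $(\alpha,\ga)\in\Aut(x)$ has trace zero on the fiber of $s\xi$. This comes from the factor $s$ if $\alpha\neq1$, and from the factor $\xi$ if $\alpha=1$. Thus
\begin{equation}\label{eq:fibers}
A_x\cong B_x\ \text{ as representations of }\Aut(x),\ \text{ for all }x\notin Z.
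\end{equation}

We claim that for every coherent sheaf $\cf$ on $[X/G]$, the class $(A-B)^k\cf$ lies in $\iota_*K_G(Z)$ for all large $k$. The lemma is the case $\cf=\co$, since $s$ is inverted. We use Noetherian induction on a reduced closed substack $T\subset[X/G]$ containing the support of $\cf$. Filtering by powers of the ideal of $T$, we may assume that $\cf$ is a sheaf on $T$. If $T\subset[Z/G]$, we are done.

Otherwise $T\setminus[Z/G]$ is a nonempty Deligne-Mumford stack, so it has a nonempty open substack $U$ which is the quotient of an affine scheme by a finite group \cite[Cor 6.1.1]{LM}. By averaging, taking global sections on $U$ is exact. Choose a point $x\in U$. The isomorphism \eqref{eq:fibers} then lifts to a homomorphism $\varphi:A|_U\to B|_U$, which is an isomorphism after shrinking $U$ around $x$.

Let $\cf'\subset(A\oplus B)\otimes\cf$ be the coherent subsheaf of sections whose restriction to $U$ lies in the graph of $\varphi\otimes1$. The projections from $\cf'$ to $A\otimes\cf$ and to $B\otimes\cf$ are isomorphisms over $U$. Hence $(A-B)\cf$ is a signed sum of their kernels and cokernels, all supported in $T\setminus U$. The induction hypothesis applies to these four sheaves.
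\end{proof}

\begin{crl}\label{cor:three}
Let $X$ be a smooth $G$-space over $\cM$.
\begin{enumerate}
\item If $A$ is a vector bundle of constant rank $d>0$, then $A-d$ is nilpotent in the nonequivariant ring $K(X)_\loc$, and so $A$ is invertible there.
\item Let $A$ be the vector bundle on $[X/G]$ associated to a torsor under a finite group $Q$ and a $d$-dimensional representation of $Q$. If every $G_x$ acts trivially on $A_x$, then $A=d$ in $K_G(X)_\loc$. In particular, $q_*1=d$ for any equivariant finite \'etale cover $q:X'\to X$ of degree $d$ such that every $G_x$ acts trivially on $q^{-1}(x)$.
\item If $G_x$ is trivial outside an invariant closed substack $\iota:Z\to X$, then $\ee\in\iota_*K_G(Z)_\loc$.
\end{enumerate}
\end{crl}

\begin{proof}
For (1), apply the lemma with the trivial group and $Z=\emptyset$.

In (2), the lemma with $Z=\emptyset$ shows that $A-d$ is nilpotent. It lies in the image of a ring homomorphism from $\Rep(Q)$. This ring is a finite product of fields, so its image is reduced, and $A-d=0$. The bundle $q_*\co$ is associated to the torsor of orderings of the fibers of $q$ and the permutation representation of the symmetric group.

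For (3), take $\xi=|G|-\nc[G]=|G|\ee$ and use $\ee^2=\ee$.
\end{proof}

\begin{rem}
By (1), $K(X)_\loc$ is obtained from $K(X)$ by inverting all virtual bundles of constant nonzero rank. In particular, it does not depend on the choice of a quotient presentation.
\end{rem}

\section{Punctures and nodes of the universal admissible $G$-cover}\label{sec:moduli}

\subsection{The moduli space}

Fix $g,n$ with $2g-2+n>0$, and fix $\mathbf m=(m_1,\dots,m_n)\in G^n$. From now on $\cM:=\overline{\cM}{}^G_{g,n}(\mathbf m)$ is the stack of pointed admissible $G$-covers with monodromies $\mathbf m$. Its universal family is
\[
\pi:\ce\xrightarrow{\ \pih\ }\cc\xrightarrow{\ \pibar\ }\cM,
\]
where $\pih$ is the quotient by $G$, and its marked points are sections $\sigma_i:\cM\to\ce$. We put $\clt_i:=\sigma_i^*\omega_\pi$. We use the following standard facts about admissible covers and their deformations \cite{ACV,BR,JKK}.

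\begin{enumerate}
\item[(M1)] $\cM$ is a smooth proper Deligne-Mumford stack. It is a quotient stack, since it is representable over $\overline{\cM}_{g,n}(\mathscr BG)$, which is one by \cite{AGOT}.
\item[(M2)] On each fiber of $\pi$, the group acts freely away from the nodes and the orbits of the marked points. These orbits are disjoint and lie in the smooth locus. The stabilizer of $\sigma_i$ is $\gen{m_i}$, and it acts on the cotangent line by $\V_{m_i}$.
\item[(M3)] Near a node, $\ce$ is \'etale locally given by $z_+z_-=t$, where $t$ is part of a coordinate system on $\cM$. The stabilizer of the node is cyclic. It acts on the functions $z_\pm$ by $\V_{m_\pm}$, for generators $m_+$ and $m_-=m_+^{-1}$ called the monodromies of the branches.
\end{enumerate}

By (M3), the total space $\ce$ is smooth. So is the nodal locus $N\subset\ce$, which is given locally by $z_+=z_-=0$ and is finite over $\cM$.

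\subsection{Cut graphs}

A \emph{cut graph} $\Ga$ is the result of cutting the edge of a one-edged stable graph of genus $g$ with $n$ tails decorated by $\mathbf m$, labeling the two new tails by $+$ and $-$, and decorating them by an element $m_+\in G$ and by $m_-=m_+^{-1}$. Sums over $\Ga$ run over the isomorphism classes of cut graphs, the set denoted by $\widetilde{\boldsymbol\Gamma}_{cut,g,n}(\mathbf m)$ in \cite{JK}.

Let $\cM_\Ga$ be the stack of pointed admissible covers of type $\Ga$, a product with one factor for each vertex. Its universal cover $\ce_\Ga$ has two additional sections $\sigma_\pm$, with cotangent lines $\clt_\pm$. Gluing $\ga\sigma_+$ to $\ga\sigma_-$ for all $\ga\in G$ defines a morphism $\rho_\Ga:\cM_\Ga\to\cM$ and an equivariant morphism $\ce_\Ga\to\ce$ over it. The latter sends both $\sigma_+$ and $\sigma_-$ to the same morphism $\sigma_\Ga:\cM_\Ga\to N\subset\ce$.

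Let $\Nt\to N$ be the \'etale double cover parametrizing a node together with one of its branches. Gluing, with the $+$ branch as the chosen one, is an isomorphism
\begin{equation}\label{eq:branches}
\coprod_\Ga\cM_\Ga\cong\Nt .
\end{equation}
Indeed, suppose we are given a family of covers with a section of the nodal locus and a branch along it. Separate the branches along the orbit of the section, and mark the point on the chosen branch by $+$ and the opposite point by $-$. This construction is inverse to gluing.

\subsection{The locus of punctures and nodes}

Let $\iota:D\to\ce$ be the disjoint union of $N$ and the orbits of the sections $\sigma_i$. It is a smooth invariant closed substack, and we denote its conormal bundle by $\conor$. Put
\[
\Dt:=\coprod_{i=1}^n\bigl(G/\gen{m_i}\times\cM\bigr)\ \sqcup\ \coprod_\Ga\bigl(G/\gen{m_+}\times\cM_\Ga\bigr),
\]
with $G$ acting on the first factors. The translates $\ga\sigma_i$ and $\ga\sigma_\Ga$ define an equivariant morphism $q:\Dt\to D$, and we set $j:=\iota\circ q$. We describe classes on $\Dt$ by their components under the isomorphisms \eqref{eq:induced}.

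\begin{prop}\label{prop:q}
\leavevmode
\begin{enumerate}
\item The morphism $q$ is finite \'etale. Its degree $d$ is $1$ at a puncture and $2|G|/|G_x|$ at a node $x$. Moreover, $q_*1=d$ in $K_G(D)_\loc$.
\item The components of $q^*\conor$ are $\clt_i\V_{m_i}$ and $\clt_+\V_{m_+}\oplus\clt_-\V_{m_-}$.
\end{enumerate}
\end{prop}

\begin{proof}
Over the punctures $q$ is an isomorphism, and both statements follow from (M2).

Over $N$, the morphism $q$ is finite \'etale by Equation~\eqref{eq:branches}. Let $x$ be a node of a fiber of $\pi$. A point of $q^{-1}(x)$ consists of a branch at some node $x'$ of that fiber, and a coset $\ga G_{x'}$ with $\ga x'=x$. Such a coset exists exactly when $x'\in Gx$, and then it is unique. So $q^{-1}(x)$ is in bijection with the $2|G|/|G_x|$ branches along the orbit $Gx$. The action of $G$ on $\Dt$ does not change the branch, so $G_x$ acts trivially on $q^{-1}(x)$. Now apply Corollary~\ref{cor:three}(2) on each open and closed locus where $d$ is constant.

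Finally, there is a canonical $\gen{m_+}$-equivariant map
\[
\sigma_\Ga^*\conor\longrightarrow\clt_+\V_{m_+}\oplus\clt_-\V_{m_-},
\]
which sends a function to its differentials along the two branches. It takes the local basis $z_+,z_-$ to $(dz_+,0),(0,dz_-)$, so it is an isomorphism.
\end{proof}

\section{The relative Riemann-Hurwitz theorem}\label{sec:main}

\subsection{A polynomial identity}

Let $H_k(t):=1+t+\dots+t^{k-1}$, with $H_0:=0$.

\begin{df}
Let $(m,\clt)$ be one of the pairs $(m_i,\clt_i)$ on $X=\cM$, or $(m_\pm,\clt_\pm)$ on $X=\cM_\Ga$, and let $r=|m|$. Define
\[
\cst_m:=\sum_{k=0}^{r-1}\frac{H_k(\clt)}{H_r(\clt)}\,\V_m^k\ \in\ K(X)_\loc\otimes\Rep(\gen m).
\]
The denominator is a bundle of rank $r$, so it is invertible by Corollary~\ref{cor:three}(1).
\end{df}

\begin{lm}\label{lm:inverse}
We have $\ee\,(1-\clt\V_m)\,\cst_m=-\ee$.
\end{lm}

\begin{proof}
Since $tH_k(t)=H_{k+1}(t)-1$, the following sum telescopes when $v^r=1$:
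\begin{equation}\label{eq:poly}
(1-tv)\sum_{k=0}^{r-1}H_k(t)v^k
=\sum_{k=0}^{r-1}\bigl(H_k(t)v^k-H_{k+1}(t)v^{k+1}+v^{k+1}\bigr)
=H_r(v)-H_r(t).
\end{equation}
Put $t=\clt$ and $v=\V_m$, divide by $H_r(\clt)$, and recall that $\ee$ annihilates $H_r(\V_m)=\nc[\gen m]$.
\end{proof}

\subsection{Contributions from the punctures and the nodes}

\begin{df}[{\cite[\S\S4.2--4.3]{JK}}]
For $\cf\in K_G(\ce)$, let $\cf_\Ga$ be its pullback to $\ce_\Ga$. Define the following classes in $K(\cM)_\loc\otimes\Rep(G)$:
\begin{align*}
\cs_{m_i}(\cf)&:=\I^G\Ind_{\gen{m_i}}^G\bigl(\cst_{m_i}\,\Phi(\sigma_i^*\cf)\bigr),\\
\cs_\Ga(\cf)&:=-\frac{|m_+|}{4|G|}\,\I^G\Ind_{\gen{m_+}}^G\rho_{\Ga*}\bigl(\cst_{m_+}\cst_{m_-}\,\Phi(\sigma_+^*\cf_\Ga+\sigma_-^*\cf_\Ga)\bigr).
\end{align*}
The pullbacks by the sections are taken in $\gen{m_i}$-equivariant and $\gen{m_+}$-equivariant K-theory, respectively.
\end{df}

Both $\sigma_+^*\cf_\Ga$ and $\sigma_-^*\cf_\Ga$ equal $\sigma_\Ga^*\cf$, so
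\begin{equation}\label{eq:SGa}
\cs_\Ga(\cf)=-\frac{|m_+|}{2|G|}\,\I^G\Ind_{\gen{m_+}}^G\rho_{\Ga*}\bigl(\cst_{m_+}\cst_{m_-}\,\Phi(\sigma_\Ga^*\cf)\bigr).
\end{equation}

\subsection{The Main Theorem and the Hurwitz-Hodge bundle}

\begin{thm}[{Jarvis-Kimura \cite[\S4.4]{JK}}]\label{thm:main}
Let $\cf\in K_G(\ce)$, and put $\overline\cf:=(\pih_*\cf)^G$. Then, in $K(\cM)_\loc\otimes\Rep(G)$,
\begin{equation}\label{eq:main}
\Phi(R\pi_*\cf)=R\pibar_*\overline\cf\otimes\nc[G]-\sum_{i=1}^n\cs_{m_i}(\cf)-\sum_\Ga\cs_\Ga(\cf).
\end{equation}
\end{thm}

Before the proof, we record the case that generalizes Equation~\eqref{eq:CW}. Let $\widetilde\crr:=R^1\pi_*\co_\ce$ and $\crr:=R^1\pibar_*\co_\cc$ be the duals of the Hurwitz-Hodge bundle and the Hodge bundle.

\begin{crl}[\cite{JK}]
Over a connected component of $\cM$, let $G_0$ be the stabilizer of a connected component of a fiber of $\pi$. Then
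\[
\Phi(\widetilde\crr)=\co\otimes\nc[G/G_0]+(\crr-\co)\otimes\nc[G]+\sum_{i=1}^n\cs_{m_i}(\co)+\sum_\Ga\cs_\Ga(\co).
\]
\end{crl}

\begin{proof}
Take $\cf=\co_\ce$, so that $R\pi_*\cf=\pi_*\co_\ce-\widetilde\crr$ and $R\pibar_*\overline\cf=\co-\crr$. Since $\pi$ is flat and proper with reduced fibers, its Stein factorization is finite \'etale over $\cM$, with fiber the $G$-set $G/G_0$. The multiplicity bundles of $\pi_*\co_\ce$ are therefore associated to a torsor under the finite group $\Aut_G(G/G_0)$. Each equals its rank, by Corollary~\ref{cor:three}(2) for the trivial group. Hence $\Phi(\pi_*\co_\ce)=\co\otimes\nc[G/G_0]$ after localization.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $u\in K_G(\Dt)_\loc$ be the class with components $-\cst_{m_i}$ and $\cst_{m_+}\cst_{m_-}$. By Proposition~\ref{prop:q}(2), the components of $q^*\lambda_{-1}(\conor)$ are $1-\clt_i\V_{m_i}$ and $(1-\clt_+\V_{m_+})(1-\clt_-\V_{m_-})$. So Lemma~\ref{lm:inverse} gives
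\begin{equation}\label{eq:u}
\ee\,u\,q^*\lambda_{-1}(\conor)=\ee .
\end{equation}

The action on $\ce$ is free outside $D$. By Corollary~\ref{cor:three}(3), we may write $\ee=\iota_*a$ with $a\in K_G(D)_\loc$. Pulling back by $j$ and using Equation~\eqref{eq:self}, we get $\ee=q^*\lambda_{-1}(\conor)\,q^*a$. Multiplying by $\ee u$ and using Equation~\eqref{eq:u} gives $\ee u=\ee\,q^*a$. Since $q_*1=d$, it follows that
\begin{equation}\label{eq:upstairs}
\ee\,j_*(u/d)=\ee\,\iota_*\bigl(a\cdot q_*1/d\bigr)=\ee\,\iota_*a=\ee
\qquad\text{in }K_G(\ce)_\loc .
\end{equation}

Now multiply Equation~\eqref{eq:upstairs} by $\cf$ and push forward to $\cM$. The projection formula gives
\[
\ee\,R\pi_*\cf=\ee\,(\pi\circ j)_*\bigl(u\,j^*\cf/d\bigr).
\]
On the piece of $\Dt$ indexed by $i$, we have $d=1$ and the push-forward is $\Ind^G_{\gen{m_i}}$. On the piece indexed by $\Ga$, we have $d=2|G|/|m_+|$ and the push-forward is $\Ind^G_{\gen{m_+}}\rho_{\Ga*}$. Apply $\I^G\circ\Phi$, which absorbs the factor $\ee$ by Equation~\eqref{eq:eps}. By the definition of $\cs_{m_i}(\cf)$ and Equation~\eqref{eq:SGa}, the result is
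\[
\Phi(R\pi_*\cf)-(R\pi_*\cf)^G\otimes\nc[G]=-\sum_{i=1}^n\cs_{m_i}(\cf)-\sum_\Ga\cs_\Ga(\cf).
\]
Finally, $(R\pi_*\cf)^G=R\pibar_*\overline\cf$, because $\pih$ is finite and the invariants form a functorial direct summand. This proves Equation~\eqref{eq:main}. \qed

\end{document}
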